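# Fredholm Toeplitz operators on doubling Fock spaces over $\mathbb C^n$: Carleson symbols, all exponents, and the index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Virtanen characterized the Fredholm Toeplitz operators with scalar $VMO^1$ symbols on doubling Fock spaces over $\mathbb C$, and conjectured an extension to $\mathbb C^n$. We characterize Fredholmness with no oscillation hypothesis, for all matrix Carleson symbols and all $0<p\le\infty$. The weights are the doubling weights on $\mathbb C^n$ whose Levi form has comparable eigenvalues, a condition that is automatic for $n=1$. For these weights we prove the conjecture and compute the index. We also show that the conjecture fails if only the Laplacian is required to be doubling.

## 1. Introduction

### Setting

Write $\mathcal L_\xi\phi=\sum\partial_j\bar\partial_k\phi\,\xi_j\bar\xi_k$. A plurisubharmonic $\phi\not\equiv-\infty$ on $\mathbb C^n$ is a *doubling weight*, written $\phi\in\mathcal W_M$, if the measure $\mu=\Delta\phi$ is nonzero and
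$$\mu(B(z,2r))\le M\mu(B(z,r)),\qquad \mu\le M\,\mathcal L_\xi\phi \tag{1.1}$$
for all $z$, $r>0$ and $|\xi|=1$. No smoothness is assumed.

For $n=1$ these are exactly the weights of [HV2]. For general $n$ they include $|z|^m$ for every $m>0$. They also include the $C^2$ weights of Dall'Ara type used in [AAV, Definition 2.1] as the higher-dimensional version of doubling weights.

Put
$$\nu(z,r)=r^{2-2n}\mu(B(z,r)),\qquad \rho(z)=\sup\{r:\nu(z,r)\le1\},\qquad D(z)=B(z,\rho(z)).$$
Fix $N\ge1$. For $0<p\le\infty$, let $F^p_\phi$ be the space of entire $g:\mathbb C^n\to\mathbb C^N$ with $\|g\|_{p,\phi}=\|ge^{-\phi}\|_{L^p(dV)}<\infty$. Let $K$ be the scalar reproducing kernel for $p=2$.

A *symbol* is an $N\times N$ matrix $\sigma$ of complex Radon measures, and a function $f$ is identified with $f\,dV$. The Toeplitz operator and the Berezin transform are
$$T_\sigma g(z)=\int K(z,w)e^{-2\phi(w)}\,d\sigma(w)\,g(w),\qquad 
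\tilde\sigma(z)=\int\frac{|K(z,w)|^2}{K(z,z)}e^{-2\phi(w)}\,d\sigma(w).$$
We call $\sigma$ *Carleson* if $\|\sigma\|_*=\sup_z\rho(z)^{-2n}|\sigma|(D(z))<\infty$. Bounded functions are Carleson.

Let $\hat f(z)$ be the mean of $f$ over $D(z)$, and let $MO(z)$ be the mean of $|f-\hat f(z)|$ over $D(z)$. Then $f\in BMO^1$ if $MO$ is bounded, and $f\in VMO^1$ if in addition $MO\to0$ at infinity. A continuous $b$ is in $VO$ if $\sup_{w\in D(z)}|b(w)-b(z)|\to0$ as $z\to\infty$.

### Previously known results

Hu and Virtanen [HV2] proved the following for $n=N=1$, $0<p<\infty$ and $f\in VMO^1$: the operator $T_f$ is Fredholm on $F^p_\phi$ if and only if
$$0<\liminf_{z\to\infty}|\tilde f(z)|\le\limsup_{z\to\infty}|\tilde f(z)|<\infty .$$
They had earlier treated weights with $i\partial\bar\partial\phi\simeq i\partial\bar\partial|z|^2$ [HV1]. The extension to doubling weights on $\mathbb C^n$ is conjectured in [HV2, §5].

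More is known for Gaussian weights. Fulsche and Hagger [FH] characterized Fredholmness in the whole Toeplitz algebra by limit operators, for $1<p<\infty$. Fulsche added $p=1,\infty$ [F1], and proved that the essential spectrum and index are independent of $p\in[1,\infty]$ for a Wiener algebra of operators [F2]. These methods, and their abstract version [HS], rely on shift operators, which general doubling Fock spaces lack.

The winding number formula for scalar symbols and Gaussian weights is in [BC, AV]. Related $L^2$ index theorems on complete manifolds are in [GH]. Virtanen [Vi, §3.3] lists as open both the extension of [HV2] to $\mathbb C^n$ and the index of block Toeplitz operators on the Fock space.

### New results

Given $a_j\to\infty$, put $\tau_jz=a_j+\rho(a_j)z$. We call $(\phi',\sigma')$ a *limit pair* of $(\phi,\sigma)$ if, for some such sequence and some entire functions $H_j$,
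$$\phi_j:=\phi\circ\tau_j-\operatorname{Re}H_j\to\phi'\ \text{ locally uniformly},\qquad 
\sigma_j:=\rho(a_j)^{-2n}\sigma(\tau_j\,\cdot)\to\sigma'\ \text{ vaguely}. \tag{1.2}$$
The operator $T_{\sigma'}$ is always formed with the weight $\phi'$.

Let $E_k(z)\subset F^2_\phi$ be the orthogonal complement of the functions whose derivatives of order at most $k$ vanish at $z$. Let $Q_k(z)$ be the orthogonal projection onto it. Define
$$m_{k,l}(\sigma;z)=\min_{g\in E_k(z),\ \|g\|=1}\|Q_l(z)T_\sigma g\|,\qquad 
m(\sigma)=\inf_k\,\sup_l\,\liminf_{z\to\infty}m_{k,l}(\sigma;z).$$
The space $E_k(z)$ is spanned by the functions $\bar\partial_z^\alpha K(\cdot,z)\xi$ with $|\alpha|\le k$ and $\xi\in\mathbb C^N$. So $m_{k,l}$ is determined by finitely many derivatives of $K(z,z)$ and $\tilde\sigma(z)$. For $N=1$ we have $m_{0,0}=|\tilde\sigma|$.

**Theorem A.** *Let $\phi$ be a doubling weight on $\mathbb C^n$ and $\sigma$ a Carleson symbol. Then $T_\sigma$ is bounded on every $F^p_\phi$, and the following are equivalent.*

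- *(a) $T_\sigma$ is Fredholm on $F^p_\phi$ for some $p\in(0,\infty]$.*
- *(b) $T_\sigma$ is Fredholm on $F^p_\phi$ for every $p\in(0,\infty]$.*
- *(c) For every limit pair, $T_{\sigma'}$ and $T_{\sigma'^*}$ are injective on $F^\infty_{\phi'}$.*
- *(d) For every limit pair, $T_{\sigma'}$ is invertible on $F^2_{\phi'}$.*
- *(e) $m(\sigma)>0$ and $m(\sigma^*)>0$.*

*In that case the kernel and the index of $T_\sigma$ do not depend on $p$. For every $p$, the essential spectrum of $T_\sigma$ is the union, over all limit pairs, of the spectra of $T_{\sigma'}$ on $F^2_{\phi'}$.*

By Lemma 5.1, this covers every bounded Toeplitz operator with a $BMO^1$ symbol. To my knowledge it is new even for $n=N=1$, $p=2$ and bounded symbols.

**Theorem B.** *Let $\phi$ be a doubling weight on $\mathbb C^n$ and $0<p\le\infty$. Suppose that either (i) $\sigma=f\in VMO^1$, or (ii) $\sigma$ is Carleson and $\tilde\sigma\in VO$. Then $T_\sigma$ is bounded and Fredholm on $F^p_\phi$ if and only if*
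$$\limsup_{z\to\infty}|\tilde\sigma(z)|<\infty\qquad\text{and}\qquad\liminf_{z\to\infty}|\det\tilde\sigma(z)|>0 .$$
*In that case, for all large $R$, with the sphere oriented as the boundary of the ball,*
$$\operatorname{ind}T_\sigma=-\frac{(n-1)!}{(2n-1)!\,(2\pi i)^n}\int_{|z|=R}\operatorname{tr}\big((\tilde\sigma^{-1}d\tilde\sigma)^{2n-1}\big). \tag{1.3}$$
*For $n=1$ this is minus the winding number of $\det\tilde\sigma$ on $|z|=R$.*

The criterion in case (i) with $n=N=1$ and $p<\infty$ is the theorem of [HV2]. Section 6 shows that neither the oscillation hypothesis in Theorem B nor the second condition in (1.1) can simply be dropped.

**Sources of the methods.** The radius function is that of [Ch, MMO, Sh]. Kernel estimates like those of Section 2 are in [Ch, MO] for $n=1$ and in [D] for $C^2$ weights; see also [LWZ]. Weak limits of weights, in the tradition of Beurling, are used for sampling problems in [MMO, GHOR]. We also use exponential conjugation [CT], the commutator and inverse-closedness arguments of [Sj, J], and the idea behind Favard's condition [CL].

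## 2. Geometry and the reproducing kernel

In this section constants depend only on $n$, $M$ and the displayed exponents. This uniformity is used in Section 4. Write $\mathbb B=B(0,1)$. Fix a smooth radial probability density $\eta$, compactly supported in $\mathbb B$ and positive on $\frac12\overline{\mathbb B}$.

**Lemma 2.1.** *The function $\nu(z,\cdot)$ is nondecreasing, and there are $0<\alpha_1<\alpha_2$ such that*
$$ct^{\alpha_1}\le\nu(z,tr)/\nu(z,r)\le Ct^{\alpha_2}\qquad(t\ge1). \tag{2.1}$$
*With $\delta=\alpha_1/\alpha_2$ and $t=1+|z-w|/\rho(z)$,*
$$ct^{1-1/\delta}\le\rho(w)/\rho(z)\le Ct^{1-\delta}. \tag{2.2}$$

*Proof.* The upper bound in (2.1) follows from doubling. For smooth $\phi$, Green's formula on the complex lines through $z$, averaged over the lines, gives the Lelong–Jensen formula
$$\nu(z,r)=4\int_{|w|<r}|w|^{2-2n}(\mathcal L_{w/|w|}\phi)(z+w)\,dV(w).$$
Hence $\nu(z,\cdot)$ is nondecreasing, and by (1.1)
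$$\nu(z,2r)-\nu(z,r)\ge cr^{2-2n}\mu\big(B(z,2r)\setminus B(z,r)\big)\ge c\,\nu(z,r).$$
The last step holds because the annulus contains a ball of radius $r/2$ whose eightfold dilate contains $B(z,r)$.

Mollifications of a general $\phi$ lie in $\mathcal W_M$. Both conclusions pass to the limit for all but countably many radii, and then for all radii by left continuity. Iteration gives (2.1).

Thus $0<\rho<\infty$ and $\nu(z,\rho(z))\simeq1$. For $r=\rho(z)+|z-w|=t\rho(z)$, doubling gives $\nu(w,r)\simeq\nu(z,r)\in[ct^{\alpha_1},Ct^{\alpha_2}]$. Applying (2.1) at $w$ gives $ct^\delta\le r/\rho(w)\le Ct^{1/\delta}$, which is (2.2). ∎

In particular $\rho\simeq\rho(z)$ on $D(z)$, $\rho(z)=o(|z|)$, and $1/\rho$ grows at most polynomially.

Choose a maximal disjoint family of balls $B(x_i,c\rho(x_i))$ with $c$ small. By (2.2), the balls $D(x_i)$ cover $\mathbb C^n$ and their doubles have bounded overlap. Hence
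$$\varrho(z)=\sum_i\rho(x_i)\,\eta\Big(\frac{z-x_i}{2\rho(x_i)}\Big)$$
is smooth, with $\varrho\simeq\rho$, $|\nabla\varrho|\le C$ and $|\nabla^2\varrho|\le C/\varrho$.

Let $d$ be the distance of the metric $|dz|/\varrho$. Integrate (2.2) along an arbitrary curve for the lower bound, and along the segment for the upper bound. This gives
$$ct^\delta\le1+d(z,w)\le Ct^{1/\delta},\qquad t=1+|z-w|/\rho(z). \tag{2.3}$$
If $r\ge\rho(z)$, every $D(x_i)$ that meets $B(z,r)$ lies in $B(z,Cr)$. Summing over these balls gives
$$|\sigma|(B(z,r))\le C\|\sigma\|_*r^{2n}\qquad(r\ge\rho(z)). \tag{2.4}$$
By (2.2)–(2.4), for all $\varepsilon>0$ and $s\in\mathbb R$,
$$\Big(\frac{\rho(w)}{\rho(z)}\Big)^s\le Ce^{\varepsilon d(z,w)},\qquad 
\int e^{-\varepsilon d(z,w)}\frac{d|\sigma|(w)}{\rho(w)^{2n}}\le C\|\sigma\|_* . \tag{2.5}$$
The second estimate applies in particular to $\sigma=dV$.

**Lemma 2.2.** *There is $\gamma\in(0,1)$ such that for every ball $B(a,r)$ some holomorphic polynomial $H$ satisfies*
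$$\|(\phi-\operatorname{Re}H)(a+r\,\cdot)\|_{C^\gamma(\mathbb B)}\le C\nu(a,r).$$
*In particular $\phi$ is continuous.*

*Proof.* Condition (1.1) is invariant under translations, dilations and positive multiples. So assume $a=0$, $r=1$ and $\mu(\mathbb B)=1$.

By the standard derivative estimates, there is $R=R(n)\ge4$ with the following property. If a harmonic function is bounded by $1$ on $B(0,R)$, then the moduli of its Taylor coefficients of order $k$ in $(z,\bar z)$ sum to at most $4^{-k}$.

Let $v$ be the Newtonian potential (logarithmic if $n=1$) with $\Delta v=\mu|_{B(0,2R)}$. By (2.1), $\mu(B(z,t))\le Ct^{2n-2+\alpha_1}$ for $|z|\le2R$ and $t\le4R$. Hence $\|v\|_{C^\gamma(B(0,2R))}\le C$ for a fixed $\gamma<\min(1,\alpha_1)$.

The function $h=\phi-v$ is harmonic on $B(0,2R)$. On $B(0,R)$,
$$\partial_j\bar\partial_kh=(\partial_j\bar\partial_k\phi)*\eta-v*\partial_j\bar\partial_k\eta .$$
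This is bounded by $C$, since $|\partial_j\bar\partial_k\phi|\le\mu$. Therefore the terms $z^\alpha\bar z^\beta$ with $\alpha\neq0$ and $\beta\ne0$ in the Taylor series of $h$ have a sum of $C^1(\mathbb B)$ norm at most $C$. The remaining terms form the real part of a holomorphic power series converging near $\overline{\mathbb B}$. Take for $H$ a long enough partial sum of that series. ∎

For $n=1$ the next lemma is contained in [MMO, Theorem 14].

**Lemma 2.3.** *There is a smooth $\psi$ with $|\psi-\phi|\le C$ and $\mathcal L_\xi\psi\ge c\varrho^{-2}|\xi|^2$.*

*Proof.* Put $\psi(z)=\int\phi(z+\varepsilon\varrho(z)w)\eta(w)\,dV(w)$. Fix $a$, let $r=\varepsilon\varrho(a)$, and take $H$ from Lemma 2.2 for $B(a,2r)$. Radial averages preserve $\operatorname{Re}H$, so
$$\psi(z)=\operatorname{Re}H(z)+G(z,\varepsilon\varrho(z)),\qquad G(z,s)=\int(\phi-\operatorname{Re}H)(z+sw)\eta(w)\,dV(w).$$
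At $(a,r)$, the derivatives of $G$ of order $k\le2$ are $O(\nu(a,r)r^{-k})$. In particular $|\psi(a)-\phi(a)|\le C$.

Let $\eta_r=r^{-2n}\eta(\cdot/r)$ and $|\xi|=1$. The chain rule gives
$$\mathcal L_\xi\psi(a)=(\mathcal L_\xi\phi*\eta_r)(a)+O\big(\varepsilon\,\nu(a,r)r^{-2}\big).$$
By (1.1), the first term is at least $c\,\nu(a,r)r^{-2}$, with $c$ independent of $\varepsilon$. Fix $\varepsilon$ small and use (2.1). ∎

We use Hörmander's theorem in the following form [H, Lemma 4.4.1 and the proof of Theorem 4.4.2]. Let $W=W_0+W_1$, where $W_1$ is plurisubharmonic, $W_0\in C^2$, and $\mathcal L_\xi W_0\ge r^{-2}|\xi|^2$ for a positive continuous function $r$. Then every $\bar\partial$-closed $(0,1)$-form $\omega$ equals $\bar\partial v$ for some $v$ with
$$\int|v|^2e^{-W}dV\le2\int r^2|\omega|^2e^{-W}dV,$$
provided the right side is finite.

Let $P$ be the orthogonal projection of $L^2_\phi=L^2(e^{-2\phi}dV)$ onto $F^2_\phi$. Taking $W=2\psi$ gives
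$$\|v-Pv\|_{2,\phi}\le C\|\varrho\,\bar\partial v\|_{2,\phi}\qquad(v\in L^2_\phi). \tag{2.6}$$

**Proposition 2.4.** *For entire $g$ and $0<p<\infty$,*
$$|g(z)|^pe^{-p\phi(z)}\le C\rho(z)^{-2n}\int_{D(z)}|g|^pe^{-p\phi}dV. \tag{2.7}$$
*Moreover,*
$$|K(z,w)|\le C\frac{e^{\phi(z)+\phi(w)}}{\rho(z)^n\rho(w)^n}e^{-c\,d(z,w)},\qquad K(z,z)\ge c\frac{e^{2\phi(z)}}{\rho(z)^{2n}}. \tag{2.8}$$
*Every finite holomorphic jet at any point is attained by an element of $F^2_\phi$.*

*Proof.* For (2.7), apply the sub-mean value inequality to $|ge^{-H}|^p$, with $H$ from Lemma 2.2 for $D(z)$. For the rest we may take $N=1$.

*Upper bound.* The operator $\mathcal D=\varrho\bar\partial$ on $L^2_\phi$, with its maximal domain, is closed and has kernel $F^2_\phi$. By (2.6), the self-adjoint operator
$$\mathcal S=\begin{pmatrix}0&\mathcal D^*\\ \mathcal D&0\end{pmatrix}$$
has no spectrum in $0<|\zeta|<2c_0$, for some $c_0>0$.

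Let $h$ be real, bounded and $1$-Lipschitz for $d$. Then $\varrho|\nabla h|\le1$, so $e^{th}\mathcal Se^{-th}-\mathcal S$ is bounded with norm $O(t)$. For a fixed small $t>0$, it follows that $\|e^{th}(\zeta-\mathcal S)^{-1}e^{-th}\|\le2/c_0$ on $|\zeta|=c_0$. Integrating over this circle gives $\|e^{th}Pe^{-th}\|\le2$.

By (2.7) and the Riesz representation theorem, $K(\cdot,w)=Pv$ for some $v$ supported in $D(w)$ with $\|v\|_{2,\phi}\le C\rho(w)^{-n}e^{\phi(w)}$. The choice $h=\min(d(\cdot,w),d(z,w))$ gives
$$\|1_{D(z)}Pv\|_{2,\phi}\le Ce^{-td(z,w)}\|v\|_{2,\phi}.$$
Now apply (2.7) at $z$.

*Jets and lower bound.* Translate and dilate so that the point is $0$ and $\rho(0)=1$. Given $k\ge0$, put
$$W_0=2\psi-(n+k)\log(L^2+|z|^2),\qquad W_1=(n+k)\log|z|^2 .$$
Since $\varrho(z)\le C(1+|z|)^{1-\delta}$, we have $\mathcal L_\xi W_0\ge c\varrho^{-2}|\xi|^2$ for large $L=L(n,M,k)$. Also $W\le2\psi$.

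Take $H$ from Lemma 2.2 for $\mathbb B$, a fixed $\chi\in C_c^\infty(\mathbb B)$ equal to $1$ near $0$, and any holomorphic polynomial $q$. Solve $\bar\partial v=qe^H\bar\partial\chi$ by Hörmander's theorem. Then $v$ is holomorphic near $0$, and the singularity of $W$ forces it to vanish there to order $k+1$. So $g=\chi qe^H-v\in F^2_\phi$ has the same $k$-jet as $qe^H$. For $q=1$ and $k=0$ we get $\|g\|_{2,\phi}\le C$ and $|g(0)|\ge ce^{\phi(0)}$, which gives the lower bound. ∎

## 3. Independence of the exponent

Put $d\lambda=\rho^{-2n}dV$ and $Ug=\rho^ne^{-\phi}g$. Let $\mathcal H$ be the space of polynomially bounded functions of the form $Ug$ with $g$ entire. For $s\in\mathbb R$ put
$$\|u\|_{p,s}=\|\rho^su\|_{L^p(\lambda)},\qquad X^{p,s}=\{u\in\mathcal H:\|u\|_{p,s}<\infty\}.$$
By (2.7) these spaces are complete, and $U$ maps $F^p_\phi$ isometrically onto $X^{p,\,2n/p-n}$.

Define $\mathcal M_\varepsilon v(z)=\sup_we^{-\varepsilon d(z,w)}|v(w)|$. In this section $\vartheta=e^{-td(\cdot,a)}$, where $a\in\mathbb C^n$ and $0\le t\le1$. For $v=\vartheta u$ with $u\in\mathcal H$ we have
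$$\|\mathcal M_\varepsilon v\|_{p,s}+\sup\rho^s\mathcal M_\varepsilon v\le C\|v\|_{p,s}, \tag{3.1}$$
with $C$ independent of $a$ and $t$. For $p=\infty$ this follows from (2.5). For $p<\infty$, (2.7) gives $|v(w)|^p\le C\int_{D(w)}|v|^pd\lambda$. Hence, by (2.5),
$$\big(\rho(z)^s\mathcal M_\varepsilon v(z)\big)^p\le C\int e^{-p\varepsilon d(z,\zeta)/2}\,|\rho^sv|^p(\zeta)\,d\lambda(\zeta),$$
and (3.1) follows.

Let $\mathcal A$ be the class of integral operators with respect to $\lambda$ whose matrix kernels satisfy $|A(z,w)|\le Ce^{-4\varepsilon d(z,w)}$ for some $C$ and some $\varepsilon\in(0,1)$. By (2.5), $\mathcal A$ is a $*$-algebra acting on polynomially bounded functions. By Schur's test, its elements are bounded for $\|\cdot\|_{p,s}$ when $p\ge1$. Since $|\vartheta(z)-\vartheta(w)|\le t\,d(z,w)e^{td(z,w)}\vartheta(w)$, we have
$$|Av|\le C\mathcal M_\varepsilon v,\qquad |[A,\vartheta]u|\le Ct\,\mathcal M_\varepsilon(\vartheta u)\quad(t\le\varepsilon). \tag{3.2}$$

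Write $P$ also for $UPU^{-1}$. By (2.8), $P\in\mathcal A$, and $P$ maps polynomially bounded functions into $\mathcal H$.

We claim that $Pu=u$ for all $u\in\mathcal H$. Indeed, $u_1=u-Pu\in\mathcal H$ satisfies $Pu_1=0$. So (2.6), (3.1) and (3.2) give
$$\|\vartheta u_1\|_{2,0}\le\|(1-P)\vartheta u_1\|_{2,0}+\|[P,\vartheta]u_1\|_{2,0}\le Ct\|\vartheta u_1\|_{2,0}<\infty$$
for small $t>0$. Hence $u_1=0$.

For a Carleson symbol $\sigma$, it follows that $UT_\sigma U^{-1}$ agrees on $\mathcal H$ with the operator $A=A_\sigma$ whose kernel is
$$A(z,\zeta)=\int P(z,w)P(w,\zeta)\frac{d\sigma(w)}{\rho(w)^{2n}}.$$
By (2.5) and (2.8),
$$|A(z,\zeta)|\le C\|\sigma\|_*e^{-c\,d(z,\zeta)}, \tag{3.3}$$
with $C,c$ depending only on $n,M$. Thus $A=PAP\in\mathcal A$ and $A_\sigma^*=A_{\sigma^*}$. By (3.1) and (3.2), $A$ is bounded on every $X^{p,s}$.

The key step is that an a priori estimate in one space implies a pointwise estimate that involves no exponent.

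**Lemma 3.1.** *Suppose that for one pair $(p,s)$,*
$$\|u\|_{p,s}\le C\Big(\|Au\|_{p,s}+\sup_{\mathbb B}|u|\Big)\qquad(u\in X^{p,s}). \tag{E}$$
*Then there is $\kappa>0$ such that*
$$|u(a)|\le C\mathcal M_\kappa(Au)(a)+Ce^{-\kappa d(a,0)}\sup_{\mathbb B}|u|\qquad(u\in\mathcal H,\ a\in\mathbb C^n), \tag{3.4}$$
*and (E) holds for every pair $(p,s)$.*

*Proof.* Let $u\in\mathcal H$ and let $t>0$ be small. Apply (E) to $v=P(\vartheta u)\in X^{p,s}$. We have
$$v=\vartheta u+[P,\vartheta]u,\qquad Av=\vartheta Au+[A,\vartheta]u .$$
By (3.1) and (3.2),
$$\|\vartheta u\|_{p,s}\le C\Big(\|\vartheta Au\|_{p,s}+\sup_{\mathbb B}|\vartheta u|\Big)+Ct\|\vartheta u\|_{p,s},$$
with $C$ independent of $a$ and $t$. The last term is finite, so we can fix $t$ small enough to absorb it. Put $\kappa=t/2$. By (3.1) and (2.5),
$$\rho(a)^s|u(a)|\le C\|\vartheta u\|_{p,s},\qquad 
\|\vartheta Au\|_{p,s}\le C\rho(a)^s\mathcal M_\kappa(Au)(a),\qquad 
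\sup_{\mathbb B}\vartheta\le C\rho(a)^se^{-\kappa d(a,0)} .$$
This proves (3.4). Taking any of the quasi-norms in (3.4) and using (3.1) gives (E) for that pair. ∎

We say that $\sigma$ *has property (E)* in this situation.

**Proposition 3.2.** *Let $0<p\le\infty$. Then $T_\sigma$ is Fredholm on $F^p_\phi$ if and only if both $\sigma$ and $\sigma^*$ have property (E). In that case its kernel and index do not depend on $p$.*

*Proof. Necessity.* Suppose first that $A$ has finite-dimensional kernel and closed range on some $X^{p,s}$. The open mapping theorem holds in quasi-Banach spaces. So for each $u$ there is $e\in\ker A$ with $\|u-e\|_{p,s}\le C\|Au\|_{p,s}$. By the identity theorem, $\sup_{\mathbb B}|\cdot|$ is a norm on $\ker A$. Hence
$$\|e\|_{p,s}\le C\sup_{\mathbb B}|e|\le C\Big(\sup_{\mathbb B}|u|+\|u-e\|_{p,s}\Big),$$
and (E) follows.

Now let $A$ be Fredholm on $X^{p,s}$. Its range is closed by the open mapping theorem, so $\sigma$ has (E). Let $q$ be the conjugate exponent, with $q=\infty$ if $p\le1$. For the $L^2(\lambda)$ pairing,
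$$\|v\|_{q,-s}\simeq\sup\{|\langle u,v\rangle|:u\in X^{p,s},\ \|u\|_{p,s}\le1\}\qquad(v\in X^{q,-s}).$$
For $p\ge1$ this follows from the boundedness of $P$ and from $Pv=v$. For $p<1$, one inequality follows from $\|u\|_{1,s}\le C\|u\|_{p,s}$, a consequence of (3.1). The other follows by testing with $u=\rho(a)^{-s}P(\cdot,a)\xi$.

Let $e_1,\dots,e_k$ span a complement of the range of $A$. Every $u\in X^{p,s}$ can be written as $Au'+\sum c_ie_i$ with $\|u'\|_{p,s}+\sum|c_i|\le C\|u\|_{p,s}$. Therefore
$$\|v\|_{q,-s}\le C\Big(\|A^*v\|_{q,-s}+\sum|\langle e_i,v\rangle|\Big).$$
So $A^*$ has finite-dimensional kernel and closed range on $X^{q,-s}$, and $\sigma^*$ has (E).

*Sufficiency.* Restriction to $\mathbb B$ is compact by Montel's theorem. So (E) for $\sigma$ and $\sigma^*$ shows that $A$ is Fredholm on the Hilbert space $X^{2,0}$. Let $\pi_0,\pi_1$ be the orthogonal projections of $L^2(\lambda)$ onto the kernels of $A$ and $A^*$ in $X^{2,0}$. By (3.4), the elements of these kernels decay exponentially in $d(\cdot,0)$. Thus they lie in every $X^{p,s}$, and $\pi_0,\pi_1\in\mathcal A$.

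The operator $S=A^*A+\pi_0+1-P$ is invertible on $L^2(\lambda)$, and $Z=S-1\in\mathcal A$. We claim that $S^{-1}-1\in\mathcal A$. For real, bounded, $1$-Lipschitz $h$, Schur's test gives $\|e^{th}Ze^{-th}-Z\|\le Ct$ for small $t$. So $\|e^{th}S^{-1}e^{-th}\|\le C$ for a fixed small $t>0$, uniformly in $h$. With $h=\min(d(\cdot,w),d(z,w))$, the kernel of $ZS^{-1}Z$ at $(z,w)$ is bounded by
$$C\,\|Z(z,\cdot)e^{-th}\|_{L^2(\lambda)}\,\|e^{th}Z(\cdot,w)\|_{L^2(\lambda)}\le Ce^{-td(z,w)} .$$
Since $S^{-1}=1-Z+ZS^{-1}Z$, the claim follows.

Thus $G=PS^{-1}A^*$ lies in $\mathcal A$, and
$$GA=P-\pi_0,\qquad AG=P-\pi_1,\qquad A\pi_0=\pi_1A=0 .$$
These are identities between kernels, so they hold on $\mathcal H$. On every $X^{p,s}$, the kernel of $A$ is therefore $\operatorname{ran}\pi_0$, and $\operatorname{ran}\pi_1$ is a complement of its range. ∎

## 4. Limit pairs and the proof of Theorem A

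For a continuous weight $\phi$, let $\Pi_\phi$ be the orthogonal projection of $L^2(dV)$ onto $e^{-\phi}F^2_\phi$.

**Lemma 4.1.** *Let continuous weights $\phi_j$ converge locally uniformly to $\phi'$. Suppose that their Bergman projections $P_j$ satisfy*
$$\|v-P_jv\|_{2,\phi_j}\le C\|(1+|z|)\bar\partial v\|_{2,\phi_j}\qquad(v\in C_c^\infty),$$
*with $C$ independent of $j$. Then $\Pi_{\phi_j}\to\Pi_{\phi'}$ strongly.*

*Proof.* By Montel's theorem, every weak cluster point of $\Pi_{\phi_j}u$ lies in $\operatorname{ran}\Pi_{\phi'}$. So if $u\perp\operatorname{ran}\Pi_{\phi'}$, then $\|\Pi_{\phi_j}u\|^2=\langle\Pi_{\phi_j}u,u\rangle\to0$.

Now let $u=ge^{-\phi'}$ with $g\in F^2_{\phi'}$. Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Apply the hypothesis to $\chi_Rg$. This gives
$$\limsup_j\|u-\Pi_{\phi_j}u\|\le\|(1-\chi_R)u\|+C\big\|(1+|z|)|\nabla\chi_R|u\big\| .$$
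The right side tends to $0$ as $R\to\infty$. ∎

In (1.2), $\phi_j$ belongs to $\mathcal W_M$ and has radius function $\rho_j=\rho\circ\tau_j/\rho(a_j)$. Hence $\rho_j(0)=1$ and $\|\sigma_j\|_*=\|\sigma\|_*$.

The map $V_jg=e^{-H_j}\,g\circ\tau_j$ is an isometry of $F^\infty_\phi$ onto $F^\infty_{\phi_j}$, and $\rho(a_j)^nV_j:F^2_\phi\to F^2_{\phi_j}$ is unitary. A change of variables gives
$$V_jT_\sigma=T_{\sigma_j}V_j,\qquad\tilde\sigma\circ\tau_j=\tilde\sigma_j,\qquad m_{k,l}(\sigma;a_j)=m_{k,l}(\sigma_j;0).$$

**Lemma 4.2.** *Every sequence $a_j\to\infty$ has a subsequence that generates a limit pair. For every limit pair, $\phi'\in\mathcal W_M$ and $\sigma'$ is Carleson for $\phi'$.*

*Proof.* By Lemma 2.2 and a diagonal argument, there are a subsequence and polynomials $H_{j,k}$ such that, for each $k$, the functions $\phi\circ\tau_j-\operatorname{Re}H_{j,k}$ converge uniformly on $B(0,k)$ to some $u_k$.

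The difference $u_{k+1}-u_k$ is pluriharmonic on $B(0,k)$. Inductively, add to $H_{j,k+1}$ a polynomial independent of $j$ so that $|u_{k+1}-u_k|\le2^{-k}$ on $B(0,k-1)$. Then $u_k$ converges locally uniformly to some $\phi'$. Take $H_j=H_{j,k(j)}$, with $k(j)\to\infty$ slowly enough. By (2.4), a further subsequence of $\sigma_j$ converges vaguely.

For any limit pair, $\Delta\phi_j\to\Delta\phi'$ vaguely. So (1.1) passes to the limit. Also $\Delta\phi'\ne0$, because $\Delta\phi_j(\mathbb B)\simeq1$.

Let $\nu_j,\nu',\rho'$ be the functions attached to $\phi_j$ and $\phi'$. Since $\liminf\nu_j(z,2\rho'(z))\ge\nu'(z,2\rho'(z))>1$, we have $\rho_j(z)\le2\rho'(z)$ for large $j$. Now (2.4) for $\sigma_j$ gives $|\sigma'|(B(z,2\rho'(z)))\le C\rho'(z)^{2n}$. ∎

Let $K_j,K'$ be the reproducing kernels for $\phi_j,\phi'$. Put
$$\mathsf T_j(z,\zeta)=\int K_j(z,w)K_j(w,\zeta)e^{-2\phi_j(w)}d\sigma_j(w),\qquad 
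\mathbf T_j=e^{-\phi_j}T_{\sigma_j}e^{\phi_j}\Pi_{\phi_j}.$$
Then $\mathbf T_j$ acts on $L^2(dV)$ with kernel $\mathsf T_j(z,\zeta)e^{-\phi_j(z)-\phi_j(\zeta)}$. Define $\mathsf T'$ and $\mathbf T'$ in the same way.

**Lemma 4.3.** *In the situation (1.2), the following hold.*

1. *If $\sup_j\|g_j\|_{\infty,\phi_j}<\infty$ and $g_j\to g$ locally uniformly, then $T_{\sigma_j}g_j\to T_{\sigma'}g$ pointwise.*
2. *$\tilde\sigma\circ\tau_j\to\tilde\sigma'$ in $C^1_{\rm loc}$.*
3. *$\Pi_{\phi_j}\to\Pi_{\phi'}$ and $\mathbf T_j\to\mathbf T'$ strongly.*
4. *$m_{k,l}(\sigma;a_j)\to m_{k,l}(\sigma';0)$ for all $k,l$.*

*Proof.* Lemma 4.1 applies, by (2.6) and (2.2). With $\eta_z=\eta(\cdot-z)$, the mean value property gives, for the scalar projections,
$$K_j(z,w)=\big\langle\Pi_{\phi_j}(e^{\phi_j}\eta_w),\,e^{\phi_j}\eta_z\big\rangle .$$
So $K_j\to K'$ pointwise, and locally uniformly by Montel's theorem.

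For $z$ in a compact set, (2.2), (2.3), (2.8) and (3.3) give, uniformly in $j$,
$$\big(|K_j(w,z)|+|\mathsf T_j(w,z)|\big)e^{-\phi_j(w)}\le Ce^{-c|w|^\delta}. \tag{4.1}$$
In (1), the integrands are continuous, converge locally uniformly, and are bounded by $Ce^{-c|w|^\delta}$. Also $|\sigma_j|(B(0,R))\le CR^{2n}$ for $R\ge1$. So (1) follows from vague convergence.

Apply (1) to $g_j=K_j(\cdot,\zeta)\xi$. Together with Montel's theorem, this shows that $\mathsf T_j\to\mathsf T'$ locally uniformly with all derivatives. Since $\tilde\sigma_j(z)=\mathsf T_j(z,z)/K_j(z,z)$, (2) follows.

By (4.1) and dominated convergence, $\mathbf T_ju\to\mathbf T'u$ for $u\in C_c$. The $\mathbf T_j$ are uniformly bounded by (3.3) and Schur's test. This gives (3).

For the weight $\phi_j$, the space $e^{-\phi_j}E_k(0)$ is spanned by the vectors $\Pi_{\phi_j}(e^{\phi_j}\bar\partial^\alpha\eta\,\xi)$, where $|\alpha|\le k$ and $\xi$ runs over a basis of $\mathbb C^N$. These converge in norm to the corresponding vectors for $\phi'$, which are linearly independent by the jet statement in Proposition 2.4. Gram–Schmidt gives convergent orthonormal bases. By (3), the matrices of $Q_l(0)T_{\sigma_j}|_{E_k(0)}$ in these bases converge, which proves (4). ∎

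**Proposition 4.4.** *For a Carleson symbol $\sigma$ the following are equivalent.*

- *(i) $\sigma$ has property (E).*
- *(ii) For every limit pair, $T_{\sigma'}$ is bounded below on $F^2_{\phi'}$.*
- *(iii) For every limit pair, $T_{\sigma'}$ is injective on $F^\infty_{\phi'}$.*
- *(iv) $m(\sigma)>0$.*

*Proof.* (i)⇒(ii). Let $u\in\operatorname{ran}\Pi_{\phi'}$ and $u_j=\Pi_{\phi_j}u$, so that $u_j\to u$. Define $g_j\in F^2_\phi$ by $u_j=e^{-\phi_j}\rho(a_j)^nV_jg_j$. Then
$$\|g_j\|_{2,\phi}\to\|u\|,\qquad\|T_\sigma g_j\|_{2,\phi}\to\|\mathbf T'u\| .$$
Since $\rho(a_j)=o(|a_j|)$, the sets $\tau_j^{-1}(2\mathbb B)$ leave every compact set. So $g_j\to0$ in $L^2(2\mathbb B)$, and hence uniformly on $\mathbb B$. Now (E) in $X^{2,0}$ gives
$$\|\mathbf T'u\|\ge c_1\|u\|, \tag{4.2}$$
with $c_1>0$ independent of the limit pair.

(ii)⇒(iii). The symbol $\sigma'$ has property (E) for the weight $\phi'$. By (3.4), every null vector in $F^\infty_{\phi'}$ lies in $F^2_{\phi'}$, and so is zero.

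(iii)⇒(i). Suppose (E) fails. By Lemma 3.1 it fails in $F^\infty_\phi$. So there are $g_j$ with
$$\|g_j\|_{\infty,\phi}=1,\qquad\|T_\sigma g_j\|_{\infty,\phi}\to0,\qquad\sup_{\mathbb B}|g_j|\to0 .$$
By Vitali's theorem, $g_j\to0$ locally uniformly. Choose $a_j$ with $|g_j(a_j)|e^{-\phi(a_j)}\ge\frac12$. Then $a_j\to\infty$.

Pass to a subsequence that generates a limit pair and along which $V_jg_j\to g$ locally uniformly. Then $g\in F^\infty_{\phi'}$ and $|g(0)|e^{-\phi'(0)}\ge\frac12$. By Lemma 4.3(1), $T_{\sigma'}g=0$. This contradicts (iii).

(iv)⇒(ii). By Lemma 4.3(4), $\sup_lm_{k,l}(\sigma';0)\ge m(\sigma)$ for every $k$. So $\|T_{\sigma'}g\|\ge m(\sigma)\|g\|$ on $\bigcup_kE_k(0)$, which is dense in $F^2_{\phi'}$.

(i)⇒(iv). Suppose $m(\sigma)<c_1/2$. Then there are $k$ and points $a_j\to\infty$ with $m_{k,j}(\sigma;a_j)<c_1/2$. Pass to a limit pair. Since $m_{k,l}$ is nondecreasing in $l$, Lemma 4.3(4) gives $m_{k,l}(\sigma';0)\le c_1/2$ for every $l$. But $Q_l(0)\to I$ strongly and $E_k(0)$ is finite-dimensional, so this contradicts (4.2). ∎

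**Proof of Theorem A.** The limit pairs of $(\phi,\sigma^*)$ are the pairs $(\phi',\sigma'^*)$. A Hilbert space operator is invertible exactly when it and its adjoint are bounded below. So Propositions 3.2 and 4.4 give the equivalences and the independence of $p$. For the essential spectrum, apply the result to $\sigma-\zeta I\,dV$ with $\zeta\in\mathbb C$. ∎

## 5. Proof of Theorem B

### The criterion

**Lemma 5.1.** *Let $f\in BMO^1$ and $0<p\le\infty$. The integrals defining $\tilde f$ and $T_fg$, for $g\in F^p_\phi$, converge absolutely. The following are equivalent: $T_f$ is bounded on $F^p_\phi$; $\limsup_{z\to\infty}|\tilde f(z)|<\infty$; $f$ is Carleson.*

*Proof.* If $|w-z|\le\rho(z)/2$, then $D(z)\cap D(w)$ contains a ball of radius $\simeq\rho(z)$. Hence $|\hat f(z)-\hat f(w)|\le C(MO(z)+MO(w))$.

Let $t\ge1$. By (2.2), each point of $B(a,Ct\rho(a))$ is reached from $a$ in $O(t^{1/\delta})$ such steps along a segment. Summing over the balls $D(x_i)$ that meet $B(a,t\rho(a))$ gives
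$$\frac1{(t\rho(a))^{2n}}\int_{B(a,t\rho(a))}|f-\hat f(a)|\,dV\le Ct^{1/\delta}\sup_{B(a,Ct\rho(a))}MO . \tag{5.1}$$
Together with (2.8), this gives absolute convergence and $|\tilde f-\hat f|\le C$.

If $\limsup|\tilde f|<\infty$, then the locally bounded function $\hat f$ is bounded, so $f$ is Carleson. Carleson symbols give bounded operators by Section 3.

Finally, suppose $T_f$ is bounded. Let $s=2n/p-n$ and $u=P(\cdot,a)\xi$ with $|\xi|=1$. Then $\|u\|_{p,s}\le C\rho(a)^s$ and $(UT_fU^{-1}u)(a)=P(a,a)\tilde f(a)\xi$. Since $P(a,a)\ge c$, (3.1) shows that $\tilde f$ is bounded. ∎

So in both cases of Theorem B we may assume that $\sigma$ is Carleson. Then $b=\tilde\sigma$ is smooth and bounded.

For every limit pair, $\tilde\sigma'$ is a constant matrix $\Lambda$. In case (i), (5.1) shows that $f\circ\tau_j-\hat f(a_j)\to0$ in $L^1_{\rm loc}$, so $\sigma'=\Lambda\,dV$. In case (ii), for each $z$ we have $\tau_jz\to\infty$ and $\inf_j\rho_j(z)>0$, so $\tilde\sigma'=\lim b\circ\tau_j$ is locally constant.

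The function $\mathsf T'(z,\zeta)-\Lambda K'(z,\zeta)$ is holomorphic in $(z,\bar\zeta)$ and vanishes on the diagonal. Hence it vanishes identically, and $T_{\sigma'}$ is multiplication by $\Lambda=\lim b(a_j)$. By Lemma 4.2, every cluster value of $b$ at infinity occurs in this way. Theorem A now shows that $T_\sigma$ is Fredholm if and only if $\liminf|\det b|>0$.

### The index

Assume that $\liminf|\det b|>0$, and choose $R$ so that $b^{-1}$ is bounded on $|z|\ge R$. Since every $\tilde\sigma'$ is constant, Lemmas 4.2 and 4.3(2) give
$$\rho(z)|\nabla b(z)|\to0\qquad(z\to\infty). \tag{5.2}$$

For $0\le t\le1$, the limit operators of the symbol $(1-t)\sigma+tb\,dV$ are again multiplications by cluster values of $b$. So the corresponding Toeplitz operators form a norm-continuous Fredholm path. By Theorem A, it remains to compute the index of $T_b$ on $F^2_\phi$. We do this by deforming the weight as well as the symbol.

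**Lemma 5.2.** *Let $\phi_t(z)$ (real) and $b_t(z)$ (matrix-valued) be continuous on $[0,1]\times\mathbb C^n$, with each $b_t$ locally Lipschitz. Suppose that $|b_t|\le C$ everywhere and $|b_t^{-1}|\le C$ on $|z|\ge R$. Suppose also that there are a function $0<r\le C(1+|z|)$ and a bounded function $\kappa$ vanishing at infinity such that, for all $t$,*
$$\|v-P_tv\|_{2,\phi_t}\le\|r\,\bar\partial v\|_{2,\phi_t}\quad(v\in L^2_{\phi_t}),\qquad r|\nabla b_t|\le\kappa ,$$
*where $P_t$ is the Bergman projection for $\phi_t$. Then $T_{b_t}$ is Fredholm on $F^2_{\phi_t}$, with index independent of $t$.*

*Proof.* Write $\Pi_t=\Pi_{\phi_t}$ and $\mathbf A_t=\Pi_tb_t\Pi_t+1-\Pi_t$ on $L^2(dV)$. By Lemma 4.1, $\mathbf A_t$ and $\mathbf A_t^*$ are strongly continuous in $t$.

*Claim. If $t_j\to t$, $u_j\to0$ weakly and $\|\mathbf A_{t_j}u_j\|\to0$, then $\|u_j\|\to0$.*

Put $v_j=\Pi_{t_j}u_j$. By orthogonality, $\|u_j-v_j\|\to0$ and $\|\Pi_{t_j}b_{t_j}v_j\|\to0$. So $v_j\to0$ weakly, and hence locally uniformly by Montel's theorem. Therefore
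$$\|(1-\Pi_{t_j})b_{t_j}v_j\|\le C\|\kappa v_j\|\to0 .$$
Thus $\|b_{t_j}v_j\|\to0$, which forces $v_j\to0$ in $L^2(|z|\ge R)$. This proves the claim.

The claim also holds for the adjoints. Taking $t_j=t$ shows that $\mathbf A_t$ is Fredholm.

Fix $t$, and put $Y_0=\ker\mathbf A_t$ and $Y_1=\ker\mathbf A_t^*$. Define
$$\mathcal G_s:L^2\oplus Y_1\to L^2\oplus Y_0,\qquad\mathcal G_s(u,y)=(\mathbf A_su+y,\ \operatorname{proj}_{Y_0}u).$$
Then $\mathcal G_t$ is invertible. Suppose that $t_j\to t$ and $\mathcal G_{t_j}(u_j,y_j)\to0$ for unit vectors $(u_j,y_j)$. By strong continuity of the adjoints, every weak cluster point lies in $\ker\mathcal G_t=0$. So $y_j\to0$ and $u_j\to0$ weakly. The claim then gives $\|u_j\|\to0$, a contradiction.

The same argument applies to $\mathcal G_s^*$. Hence $\mathcal G_s$ is invertible for $s$ near $t$. For such $s$ we get $\operatorname{ind}\mathbf A_s=\dim Y_0-\dim Y_1=\operatorname{ind}\mathbf A_t$. ∎

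Choose an integer $k\ge1$ with $1/\rho+|\nabla b|\le C(1+|z|)^k$. Put $\Psi=(1+|z|^2)^{k+2}$, so that $\mathcal L_\xi\Psi\ge c(1+|z|)^{2k+2}|\xi|^2$. Let $\theta$ be the nearest-point retraction onto $\overline{B(0,R)}$. We apply Lemma 5.2 three times. Each time, the $\bar\partial$-estimate comes from Hörmander's theorem.

1. Take $\phi_t=(1-t)\phi+t\Psi$, $b_t=b$ and $r=C\varrho$. The weight $(1-t)\psi+t\Psi$ differs from $\phi_t$ by $O(1)$, and its Levi form is at least $c\varrho^{-2}$. The gradient condition is (5.2).
2. Take $\phi_t=\Psi$, $b_t(z)=b((1-t)z+t\theta(z))$ and $r=C(1+|z|)^{-k-1}$. The inner map is $1$-Lipschitz, does not increase $|z|$, and maps $\{|z|\ge R\}$ into itself. So $r|\nabla b_t|\le C/(1+|z|)$.
3. Take $\phi_t=(1-t)\Psi+t|z|^2/2$, $b_t=b\circ\theta$ and $r=C$. Here $|\nabla(b\circ\theta)|\le C/(1+|z|)$.

Changing a bounded symbol on a compact set changes the operator by a compact one. So $\operatorname{ind}T_\sigma$ equals the index of $T_a$ on $F^2_{|z|^2/2}$, where $a(z)=b(Rz/|z|)$.

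For homogeneous holomorphic polynomials $g,h$ of degrees $j,l$,
$$\int_{\mathbb C^n}\langle ag,h\rangle e^{-|z|^2}dV=\tfrac12\,\Gamma\big(n+\tfrac{j+l}2\big)\int_{\partial\mathbb B}\langle ag,h\rangle\,dS .$$
Identify $F^2_{|z|^2/2}$ unitarily with the Hardy space $H^2(\partial\mathbb B)^N$ by rescaling each homogeneous component. The $(l,j)$ blocks of the two Toeplitz operators with symbol $a$ then differ by the factor
$$\Gamma\big(n+\tfrac{j+l}2\big)\Big/\sqrt{\Gamma(n+j)\Gamma(n+l)} .$$
This factor tends to $1$ as $j\to\infty$ with $j-l$ bounded. If $a|_{\partial\mathbb B}$ is a polynomial in $z,\bar z$, only finitely many block diagonals are nonzero, so the two operators differ by a compact operator. By uniform approximation, the same holds for every continuous $a|_{\partial\mathbb B}$.

Finally, we use the classical index theorem on the sphere (Gohberg–Krein for $n=1$; [Ve, B] in general; see also [GH]). It states that for smooth $a:\partial\mathbb B\to GL_N(\mathbb C)$, the Toeplitz operator on $H^2(\partial\mathbb B)^N$ has index
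$$-\frac{(n-1)!}{(2n-1)!\,(2\pi i)^n}\int_{\partial\mathbb B}\operatorname{tr}\big((a^{-1}da)^{2n-1}\big).$$
This gives (1.3) and completes the proof of Theorem B. ∎

## 6. Examples

In all three examples $N=1$.

**1. Without an oscillation hypothesis, the Berezin criterion fails in both directions.** Let $n=1$, $\phi=|z|^2/2$ and $f=e^{z-\bar z}$. Then $\tilde f=e^{-1}f$ and $T_f=e^{-1/2}W$, where $Wg(z)=e^{z-1/2}g(z-1)$. Under the Bargmann transform, $W$ is a nontrivial translation of $L^2(\mathbb R)$. So its spectrum and essential spectrum are the unit circle.

Hence $T_{f-e^{-1}}$ is invertible, although its Berezin transform vanishes on $\mathbb R$. Also $T_{f-e^{-1/2}}$ is not Fredholm, although its Berezin transform is bounded away from zero. So condition (e) of Theorem A cannot be reduced to $m_{0,0}$.

**2. Case (ii) of Theorem B goes beyond $VMO^1$.** For the same weight, let $f=z/|z|+e^{i|z|^2}$. This function is not in $VMO^1$. The Berezin transform of $e^{i|z|^2}$ has modulus $2^{-1/2}e^{-|z|^2/2}$, so $\tilde f-z/|z|\to0$ at infinity. Thus $T_f$ is Fredholm of index $-1$ on every $F^p_\phi$.

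**3. For $n\ge2$, a doubling Laplacian alone is not enough.** On $\mathbb C^2$ let $\phi=|z_1|^2/2+\log(1+|z_2|^2)$. This weight is smooth and strictly plurisubharmonic, and $2\le\Delta\phi\le6$. The space $F^2_\phi$ is infinite-dimensional and consists of functions of $z_1$ alone. So all Berezin transforms are independent of $z_2$.

Choose $\chi\in C_c^\infty$ with $\tilde\chi(0)=1$. Then $T_{1-\chi}$ is a compact perturbation of the identity, and so is Fredholm. Yet the Berezin transform of $1-\chi\in VMO^1$ vanishes on the whole line $z_1=0$.
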